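\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\parag}[1]{\par\vspace{2mm}\noindent{\bf #1} }
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\SSS}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Sum-Quotient Exponents for Planar Hypercomplex Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine sum-quotient exponents for the dual numbers and for the double numbers.
Consider sets $A$ of $n$ invertible dual numbers, at most $n^\alpha$ of which share a real part.
We prove that the minimum of $|A+A||A/A|$ is $n^{\min\{3,4-2\alpha\}+o(1)}$ for every $\alpha$, and that the minimum of $\max\{|A+A|,|A/A|\}$ is $n^{2-\alpha+o(1)}$ for every $\alpha\ge 1/2$.
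For the double numbers, the latter minimum is $n^{3/2+o(1)}$.

Behind the dual bound is a sharp estimate for sums of dilates.
For example, for any two sets $A,B$ of $n$ complex numbers, some $d\in A-A$ satisfies $|B+dB|\ge n^{2-o(1)}$.
The proof combines entropy with the product formula of a number field.
\end{abstract}

\section{Introduction}

Besides $\CC$, there are two unital real algebras of dimension two.
The \emph{dual numbers} $\DD$ are obtained from $\RR$ by adjoining an element $\eps$ with $\eps^2=0$.
The \emph{double numbers} $\SSS$ are obtained by adjoining an element $j$ with $j^2=1$.
Hase-Liu and Sheffer \cite{HS} began the study of the sum-product problem in these systems, and left open what the true exponents are.
We find the true exponents for sums and quotients, and make partial progress for sums and products.

\parag{The sum-product problem.}
For a finite set $A$ of invertible elements of a commutative ring, let $A+A$, $AA$, and $A/A$ be the sets of sums, products, and quotients of two elements of $A$.
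Erd\H os and Szemer\'edi \cite{ES} conjectured that $\max\{|A+A|,|AA|\}\ge |A|^{2-o(1)}$ for sets of integers.
Over $\RR$, Elekes \cite{El} proved the exponent $5/4$ and Solymosi \cite{So} proved $4/3$.
Both arguments also apply to quotients.
Bloom, Sawin, Schildkraut, and Zhelezov \cite{BSSZ} recently showed that the real exponent is smaller than two, and Jia and Shen \cite{JS} place it between $1.3387$ and $1.8978$.

Throughout the paper, $\rho$ is a small positive number, on which implicit constants may depend.
The notation $\Omega^*(\cdot)$ hides logarithmic factors.

\parag{Dual numbers.}
The \emph{real part} of $a+\eps b$ is $a$ and its \emph{imaginary part} is $b$.
This number is invertible when $a\neq0$.
Following \cite{HS}, a set $A\subset\DD$ has \emph{multiplicity} $k$ if no more than $k$ of its elements share a real part.

For $n$ dual numbers with multiplicity $n^\alpha$, Hase-Liu and Sheffer proved superlinear sum-product bounds when $\alpha<0.607$.
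They also gave an example with $O(n^{3-2\alpha})$ sums and products, and suggested $\min\{2,3-2\alpha\}$ as a possible value of the exponent.
The following example does better:
\begin{equation}\label{eq:example}
A=\{a(1+\eps k)\ :\ a,k\in\ZZ,\ 1\le a\le n^{1-\alpha},\ 1\le k\le n^\alpha\}.
\end{equation}
A sum of two elements has real part at most $2n^{1-\alpha}$ and imaginary part at most $2n$.
A product is $aa'(1+\eps(k+k'))$ and a quotient is $(a/a')(1+\eps(k-k'))$.
Thus $A+A$, $AA$, and $A/A$ all have size $O(n^{2-\alpha})$.
Our main result is a matching lower bound.

\begin{theorem}\label{th:Dual}
Let $A$ be a set of $n$ invertible dual numbers with multiplicity $n^\alpha$.
For every $\rho>0$,
\[ |A+A|\,|A/A|=\begin{cases}\Omega\left(n^{3-\rho}\right),&\quad 0\le\alpha\le1/2,\\[1mm]
\Omega\left(n^{4-2\alpha-\rho}\right),&\quad 1/2\le\alpha\le1.\end{cases}\]
In particular, when $\alpha\ge1/2$ the minimum of $\max\{|A+A|,|A/A|\}$ is $n^{2-\alpha+o(1)}$.
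\end{theorem}

Both cases are tight up to $\rho$: the first for $\{1,\ldots,n\}$, and the second for \eqref{eq:example}.
So the behavior does change at $\alpha=1/2$, the threshold suggested in \cite{HS}.
For products we have the following.

\begin{theorem}\label{th:Prod}
Let $A$ be as in Theorem \ref{th:Dual}, and let $\rho>0$.\\
(a) We have $|A+A|\,|AA|=\Omega\left(n^{\min\{5,\,7-3\alpha\}/2-\rho}\right)$.\\
(b) If the real parts of the elements of $A$ are integers of absolute value $n^{O(1)}$, then Theorem \ref{th:Dual} holds with $AA$ in place of $A/A$.
\end{theorem}

We expect that the assumption in part (b) is unnecessary, but we do not prove this.
For $\alpha\ge 2/3$, the sum-product exponent of general dual sets lies between $(7-3\alpha)/4$ and $2-\alpha$.

\parag{Double numbers.}
The map $a+jb\mapsto(a+b,a-b)$ identifies $\SSS$ with the ring $\RR\times\RR$.
The bounds of \cite{HS} for this ring also depend on a multiplicity.
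Ours needs no such parameter.

\begin{theorem}\label{th:Double}
Let $A$ be a set of $n$ invertible double numbers.
For every $\rho>0$,
\[ |A+A|\,|A/A|=\Omega\left(n^{3-\rho}\right).\]
In particular, the minimum of $\max\{|A+A|,|A/A|\}$ is $n^{3/2+o(1)}$.
\end{theorem}

The upper bound comes from the Cartesian product of an arithmetic and a geometric progression, each of length $\sqrt n$.
This example appears in Mudgal's work on diagonal matrices \cite{Mu}.

\parag{Sums of dilates.}
Suppose that the elements of $A\subset\DD$ with real parts $a$ and $a'$ have sets of imaginary parts $B$ and $B'$.
Their sums correspond to $B+B'$ and their quotients to $B/a-B'/a'$.
We need to show that these two sets cannot both be small for all pairs $a,a'$.
The argument that does this also gives the following.

\begin{theorem}\label{th:Dilates}
Fix $\rho,c>0$.
Let $A,B,B'\subset\CC$ be finite nonempty sets with $|A|=m$ and $|B|\le m^c$.
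Then there exists $d\in A-A$ such that
\[ |dB+B'|=\Omega\left(m^{-\rho}\,|B|\min\{m,|B'|\}\right).\]
\end{theorem}

Intervals of integers show that this is tight up to $\rho$ whenever $|B'|\le m|B|$.
For three sets of size $m$ the theorem gives $m^{2-\rho}$, while a direct application of the Szemer\'edi--Trotter theorem \cite{ST} guarantees $m^{3/2}$.

All four theorems rest on Theorem \ref{th:Key}.
Roughly, it says that for any large sets $U,V\subset\CC$ of the same size, many $t\in V$ have the following property.
On a large subset of $U$, the numbers $x-t$ have no multiplicative structure and the numbers $1/(x-t)$ have no additive structure.
The first half controls the real parts of a set of dual numbers, and the second half controls the imaginary parts.

\parag{Connections to previous works.}
We write the product formula as an integral over $p$-adic balls and cells of random grids.
This device comes from recent work on distances and dot products; see \cite{OA,Circ,Dot}.
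The multiplicative half of Theorem \ref{th:Key} is close in spirit to those works.
The positivity argument in Section \ref{ssec:Large} is of the kind behind Gallagher's larger sieve \cite{Ga} and adelic equidistribution \cite{FR}.
Lemma \ref{le:Pop}(b) is a variant of a theorem of Shkredov and Yekhanin \cite{SY}, and Lemma \ref{le:Rates} uses the entropy concavity of Kaimanovich and Vershik \cite{KV}.
The main new ingredients are the additive half of Theorem \ref{th:Key} and its use for dilates.
In contrast with results such as Bukh's \cite{Bu}, our dilation factor is not fixed and has no prescribed arithmetic form.

\section{Popular differences}\label{sec:Pop}

In this section we define the additive structure that we wish to exclude.
We derive two of its combinatorial properties, and then show how it arises from entropy.

Let $Z$ be a finite subset of an abelian group.
We say that $Z$ is \emph{$(D,P)$-popular} if there are nonnegative functions $f,g$ on the group, each of $\ell^2$-norm one and supported on at most $P$ points, such that
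\[ \sum_y f(y)g(y+z)\ge 1/D\qquad\text{for every } z\in Z.\]
This property passes to subsets, to translates, and to images under automorphisms.
A \emph{$Z$-graph} is a bipartite graph whose two sides are copies of finite subsets of the group.
A vertex $y$ of the first side is joined to a vertex $y'$ of the second side when $y'-y\in Z$.
We call $y'-y$ the \emph{label} of this edge.
The edges at a vertex have distinct labels.

\begin{lemma}\label{le:Pop}
Let $Z$ be nonempty and $(D,P)$-popular, with $P\ge2$.\\
(a) There is a $Z$-graph with $n\le 2P$ vertices and at least $n|Z|/(8D^2)>0$ edges.\\
(b) There is a subset $Z_0\subset Z$ of size $O(D^2\log P)$ such that every $z\in Z$ satisfies an integer relation $qz=\sum_{y\in Z_0}q_yy$, with $q\in\{1,2\}$, $|q_y|\le2$, and $\sum q_y=q$.
\end{lemma}
\begin{proof}
(a) Take the $Z$-graph on the supports of $f$ and $g$.
Let $d$ be the largest ratio of edges to vertices in an induced subgraph.
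By repeatedly removing a vertex of minimum degree, we orient the edges so that all outdegrees are at most $2d$.
Let $F$ equal $f$ on the first side and $g$ on the second.
Since all degrees are at most $|Z|$, the Cauchy--Schwarz inequality gives
\[ |Z|/D\le\sum_{y\to y'}F(y)F(y')\le(4d)^{1/2}(2|Z|)^{1/2}.\]

(b) Let $Z_0$ be a maximal subset with no nontrivial relation $\sum q_yy=0$ in which $|q_y|\le2$ and $\sum q_y=0$.
Maximality gives the required relations.
By part (a), some $Z_0$-graph with at most $2P$ vertices has minimum degree at least $|Z_0|/(8D^2)$.
Suppose that this is at least $3k$, where $k=\lceil\log_2 4P\rceil$.
Then at least $(2k)^k$ walks of length $k$ with distinct labels start at a given vertex.
By the choice of $Z_0$, the endpoint of such a walk determines its set of labels.
Hence there are at least $(2k)^k/k!>2P$ endpoints, a contradiction.
\end{proof}

Our random variables take finitely many values.
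We write $H$ for entropy and $I$ for mutual information.
In the next two lemmas, $0<\kappa<1$, $j\ge1$, and $n\ge 2$.
The variables $Y,N$ take values in an abelian group, and $N$ is independent of $(\xi,Y)$.
Given $\xi$, the variable $Y$ takes at most $n$ values.
Finally, $H(N)\le j\log n$.
We denote independent copies of $(\xi,Y,N)$ by $(\xi_i,Y_i,N_i)$.

\begin{lemma}\label{le:Rates}
There is a positive integer $r\le\lceil2j/\kappa\rceil^{2/\kappa}$ such that
\[ H\Big(\sum_{i\le r}Y_i\ \Big|\ \sum_{i\le r}(Y_i+N_i),\ \xi_1,\ldots,\xi_r\Big)\le\kappa r\log n.\]
\end{lemma}
\begin{proof}
Set $F(p,q)=H(Y_1+\cdots+Y_p+N_1+\cdots+N_q\mid\xi_1,\ldots,\xi_p)$.
The increment $F(p+1,q)-F(p,q)$ is the conditional information that the sum carries about one summand $Y_i$.
Adding an independent summand cannot increase this information, so $F$ is concave in $p$.
In particular, $a(p)=F(p,0)/p$ is nonincreasing, with values in $[0,\log n]$.

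Let $R=\lceil2j/\kappa\rceil$.
By the pigeonhole principle, some $r=R^i$ with $0\le i\le2/\kappa$ satisfies $a(r)-a(Rr)\le(\kappa/2)\log n$.
Concavity gives
\[ \frac{F(r,r)-F(0,r)}{r}\ge\frac{F(Rr,r)-F(0,r)}{Rr}\ge a(Rr)-\frac{j\log n}{R}\ge a(r)-\kappa\log n.\]
This suffices, since the entropy in the statement equals $F(r,0)+F(0,r)-F(r,r)$.
\end{proof}

The next lemma says that if $Y$ cannot be recovered from $Y+N$, then the ambiguity comes from a popular set.
It is important that this set does not depend on $\xi$.

\begin{lemma}\label{le:Ambiguity}
Let $C=\lceil2j/\kappa^2\rceil^{2/\kappa^2}$.
There are an $(n^\kappa,n^C)$-popular set $Z$ and a variable $\tilde Y$ such that $(\xi,\tilde Y)$ has the same distribution as $(\xi,Y)$,
\[ \Pr(Y-\tilde Y\notin Z)\le\kappa,\qquad\text{and}\qquad H(\tilde Y\mid\xi,Y)\ge H(Y\mid\xi,Y+N)-\kappa^2\log n.\]
\end{lemma}
\begin{proof}
Set $T=(\xi,Y+N)$ and $S_p=Y_1+\cdots+Y_p$.
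By Lemma \ref{le:Rates}, some $r\le C$ satisfies $H(S_r\mid T_1,\ldots,T_r)\le\kappa^2r\log n$.
So for some $0\le p<r$,
\[ H(S_{p+1}\mid T_1,\ldots,T_{p+1})-H(S_p\mid T_1,\ldots,T_p)\le\kappa^2\log n.\]
Fix values of $T_1,\ldots,T_p$ for which this inequality persists, and let $\pi$ be the resulting distribution of $S_p$.
It is supported on at most $n^C$ points.
If $S$ has distribution $\pi$ and is independent of $(Y,T)$, then $I(Y;Y+S\mid T)\le\kappa^2\log n$.

Let $(\tilde Y,\tilde S)$ be a conditionally independent copy of $(Y,S)$ given $(T,Y+S)$.
Then
\[ H(\tilde Y\mid T,Y,S)=H(Y\mid T,Y+S)\ge H(Y\mid T)-\kappa^2\log n,\]
which implies the asserted entropy bound.
For $\Delta=Y-\tilde Y=\tilde S-S$, it also implies $I(S;\Delta)\le I(S;\tilde Y\mid T,Y)\le\kappa^2\log n$.
The same holds for $I(\tilde S;\Delta)$, by symmetry.

Let $\pi_z$ be the distribution of $S$ given $\Delta=z$.
By Jensen's inequality,
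\[ 0\le-\log\sum_y\sqrt{\pi(y)\pi(y+z)}\le\sum_y\pi_z(y)\log\frac{\pi_z(y)}{\sqrt{\pi(y)\pi(y+z)}}.\]
For $z=\Delta$, the mean of the right side is $(I(S;\Delta)+I(\tilde S;\Delta))/2\le\kappa^2\log n$.
By Markov's inequality, we may take $Z=\{z:\sum_y\sqrt{\pi(y)\pi(y+z)}\ge n^{-\kappa}\}$.
\end{proof}

\section{Translates of a finite set}\label{sec:Key}

In this section we prove our main technical result.
Section \ref{ssec:Cells} sets up an induction and a family of cells at the places of a number field.
Section \ref{ssec:Small} handles the case where cells with few points have substantial weight.
Sections \ref{ssec:Large} and \ref{ssec:Exclude} handle the remaining case.

Fix parameters $D$ and $P$.
Consider a finite set $X\subset\CC$ and a number $t\notin X$.
We say that $X$ is \emph{multiplicatively $t$-degenerate} if $\{x-t:x\in X\}$ generates a multiplicative group of rank at most $D$.
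It is \emph{additively $t$-degenerate} if $\{1/(x-t):x\in X\}$ is $(D,P)$-popular.
In either case we call $X$ \emph{$t$-degenerate}.
Both properties pass to subsets, and singletons are $t$-degenerate.

\begin{theorem}\label{th:Key}
For every $\rho>0$ there is $\kappa>0$ such that the following holds for every $C\ge1$ and every $m\ge m_0(\rho,C)$.
Set $D=m^\kappa$ and $P=m^C$.
Let $U,V\subset\CC$ be disjoint sets of size $m$.
After possibly exchanging $U$ and $V$, there is $G\subset U\times V$ with $|G|\ge m^{2-\rho}$ such that every nonempty set $G_t=\{x:(x,t)\in G\}$ has at least $m^{1-\rho}$ elements and no $t$-degenerate subset of size larger than $m^\rho$.
\end{theorem}

We prove the theorem with $20\rho$ in place of $\rho$, for a sufficiently small $\rho$.
We set
\[ \delta=m^{-\rho},\qquad\gamma=m^{-\rho^2},\qquad\delta_0=m^{-\rho^3},\qquad D=m^{\rho^4}.\]
In this section implicit constants are absolute, and $m$ is large in terms of $\rho$ and $C$.

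\subsection{Weightings and cells}\label{ssec:Cells}

For each of the finitely many additively degenerate sets in question, choose functions $f,g$ that witness this.
Consider the $\QQ$-algebra generated by $U$, $V$, the supports of these functions, and the inverses of all nonzero differences of these numbers.
By the Nullstellensatz, it has a homomorphism to a number field $K$.
This map is injective on $U\cup V$ and on the supports, and it takes degenerate sets to degenerate sets.
We may thus assume that $U,V\subset K$, and interpret popularity in the additive group of $K$.

A \emph{weighting} of $(U,V)$ is a pair of functions $\omega_1,\omega_2:U\times V\to[0,\infty)$ with two properties.
For every $t\in V$ and every $t$-degenerate $X\subset U$, we have $\sum_{x\in X}\omega_1(x,t)\le1$.
For every $x\in U$ and every $x$-degenerate $T\subset V$, we have $\sum_{t\in T}\omega_2(x,t)\le1$.
The \emph{value} of a weighting is the average of $\omega_1+\omega_2$ over $U\times V$.

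\begin{lemma}\label{le:Weighting}
Any two disjoint sets $U,V\subset K$ of size $M\le m$ have a weighting of value at least $m^{-10\rho}M^{-9\rho}$.
\end{lemma}

To deduce Theorem \ref{th:Key}, take $M=m$ and assume by symmetry that $\omega_1$ has average at least $m^{-19\rho}/2$.
Since $\omega_1\le1$, at least $m^{2-19\rho}/4$ pairs have $\omega_1\ge m^{-19\rho}/4$.
Let $G$ consist of these pairs, after removing every $t$ that is in fewer than $m^{1-20\rho}$ of them.

We prove Lemma \ref{le:Weighting} by induction on $M$.
When $M\le m^{10\rho}$ we take $\omega_1=1/M$ and $\omega_2=0$.
For the rest of the section, fix $U,V$ of size $M>m^{10\rho}$.

\parag{Metrics.}
For a place $v$ of $K$, let $|\cdot|_v$ extend a standard absolute value of $\QQ$, and set $\lambda_v=[K_v:\QQ_v]/[K:\QQ]$.
The weights of the infinite places sum to one.
The product formula states that $\sum_v\lambda_v\log|z|_v=0$ for $z\neq0$.
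At an infinite place, we view $K$ as a subfield of $\CC$.

Let $z_v$ and $R_v$ be the center and radius of a smallest closed $v$-adic disk that contains more than half of $V$.
Set $\langle x\rangle_v=\max\{1,|x-z_v|_v/R_v\}$ for finite $v$, and $\langle x\rangle_v=(1+|x-z_v|_v^2/R_v^2)^{1/2}$ for infinite $v$.
The corresponding chordal metric on $K\cup\{\infty\}$ is
\[ d_v(x,y)=\frac{|x-y|_v}{R_v\langle x\rangle_v\langle y\rangle_v},\qquad d_v(x,\infty)=\frac1{\langle x\rangle_v}.\]
For finite $v$ this is an ultrametric bounded by one.
For infinite $v$ it is the Euclidean distance on a sphere of diameter one in $\RR^3$.
We write $u_v=-\log d_v\ge0$.

A subset of $V$ of $d_v$-diameter less than $1/10$ lies either outside the chosen disk or in a smaller disk.
(For finite $v$, diameter less than one suffices.)
Hence
\begin{equation}\label{eq:balance}
\text{a subset of $V$ of $d_v$-diameter less than $1/10$ has at most $M/2$ elements.}
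\end{equation}

\parag{Cells.}
For finite $v$ and $s>0$, partition $K\cup\{\infty\}$ into closed $d_v$-balls of radius $e^{-s}$.
For infinite $v$ and $s\in\RR$, partition the sphere by a uniformly rotated and translated grid of cubes of side $e^{-s}$.
Discard the outcomes in which a single cube contains the entire sphere.
The parts of these partitions are the \emph{cells} of place $v$ and scale $s$.
We measure a family of cells by counting its members in each partition, averaging over the grid, integrating against $\lambda_v\,ds$, and summing over $v$.
All integrals below are over cells, and $|\cF|$ denotes the measure of a family $\cF$.

The cells of place $v$ that contain two distinct points $x,y$ have measure
\begin{equation}\label{eq:local}
\lambda_v(u_v(x,y)+c_v),
\end{equation}
where $c_v=0$ for finite $v$, and $c_v$ is an absolute constant $c_0>0$ for infinite $v$.
The finite case is clear.
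In the infinite case, $x$ and $y$ share a cube with probability $\psi(e^sd_v(x,y))$, where $\psi(r)=1-O(r)$ and $\psi(r)=0$ for $r>\sqrt3$.
An outcome is discarded with probability $\psi_0(e^s)$, where $\psi_0$ has the same two properties.
A shift of the variable $s$ gives \eqref{eq:local}, with $c_0$ equal to the integral of $\psi(e^s)-\psi_0(e^s)$ over $\RR$.

Let $k(x,y)$ be the measure of all cells that contain $x$ and $y$.
By \eqref{eq:local} and the product formula,
\begin{equation}\label{eq:identity}
k(x,y)=h(x)+h(y)\qquad\text{for all distinct }x,y\in K\cup\{\infty\},
\end{equation}
where $h(x)=c_0/2+\sum_v\lambda_v\log(R_v^{1/2}\langle x\rangle_v)$ and $h(\infty)=c_0/2-\sum_v\lambda_v\log R_v^{1/2}$.
We call $h$ the \emph{height}.
Since $k\ge c_0$, at most one point has negative height.

We next show that a degenerate set, however large, meets few of the cells around $t$.

\begin{lemma}\label{le:Envelope}
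Let $\Lambda\ge1$ and let $X$ be $t$-degenerate, with $0\le h\le\Lambda$ on $X\cup\{t\}$.
The cells that contain $t$ and meet $X$ have measure $O(D^3\Lambda)$.
If $X$ is multiplicatively $t$-degenerate and $|X|\ge D^2$, the same holds for the cells that contain $\infty$ and meet $X$.
\end{lemma}
\begin{proof}
The cells that contain a point $y$ and meet $X$ have measure at most $\sum_v\lambda_v\max_{x\in X}u_v(x,y)+O(1)$.

We start with the additive case.
Define
\begin{equation}\label{eq:Edef}
E_v(x,y)=\frac{d_v(x,y)}{d_v(x,t)d_v(y,t)}=R_v\langle t\rangle_v^2\left|\frac1{x-t}-\frac1{y-t}\right|_v.
\end{equation}
The triangle inequality for $d_v$ gives
\begin{equation}\label{eq:Etri}
\frac1{d_v(x,t)}\le E_v(x,y)+\frac1{d_v(y,t)},\qquad E_v(x,y)\le\frac1{d_v(x,t)}+\frac1{d_v(y,t)}.
\end{equation}
At finite places, both sums can be replaced by maxima.
Let $X_0\subset X$ correspond to the set $Z_0$ of Lemma \ref{le:Pop}(b), so that $|X_0|\le D^3$, and fix $x_0\in X_0$.
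The relations in that lemma give $E_v(x,x_0)\le C_v\max_{y\in X_0}E_v(y,x_0)$ for all $x\in X$.
Here $C_v=|2|_v^{-1}$ for finite $v$ and $C_v=2|X_0|$ for infinite $v$.
By \eqref{eq:Etri},
\[ \sum_v\lambda_v\max_{x\in X}u_v(x,t)\le\sum_{y\in X_0}k(y,t)+O(\log D)=O(D^3\Lambda).\]

In the multiplicative case we may assume that $|X|\ge D^2$, since otherwise \eqref{eq:identity} suffices.
Define
\begin{equation}\label{eq:phi}
\varphi_x(v)=u_v(x,\infty)-u_v(x,t)=\log|x-t|_v-\log(R_v\langle t\rangle_v),\qquad\|\varphi\|=\sum_v\lambda_v|\varphi(v)|.
\end{equation}
The vectors $\varphi_x$ with $x\in X$ span a space of dimension at most $D+1$.
Their norms are $O(\Lambda')$, where $\Lambda'=\max\{\Lambda,h(\infty)\}$.
Choose from them a basis of maximum volume, and let $\Phi(v)$ be the sum of the absolute values of the basis vectors at $v$.
By Cramer's rule, $|\varphi_x(v)|\le\Phi(v)$ for all $x\in X$.
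The smaller of $u_v(x,t)$ and $u_v(x,\infty)$ is at most $u_v(t,\infty)$, plus $\log2$ if $v$ is infinite.
The larger exceeds it by at most $\Phi(v)$.
So the cells that meet $X$ and contain $t$ or $\infty$ have measure $O(D\Lambda')$.

It remains to bound $\Lambda'$ when $\Lambda'=h(\infty)$.
We apply the Cauchy--Schwarz inequality to $|X\cap Q|$, over the cells $Q$ that contain $\infty$ and meet $X$.
By \eqref{eq:identity}, this gives
\[ (|X|\Lambda')^2=O(D\Lambda')\cdot\left(|X|\Lambda'+|X|^2\Lambda\right).\]
Since $|X|\ge D^2$, we obtain $\Lambda'=O(D\Lambda)$.
\end{proof}

\subsection{Small cells}\label{ssec:Small}

\parag{Making the heights comparable.}
For $0.8\le p\le0.9$, let $\Lambda(p)\ge1$ be minimal such that each of $U,V$ has at least $pM$ points of height at most $\Lambda(p)$.

Suppose that $\Lambda(0.9)>m^3\Lambda(0.8)$.
One of the two sets has a subset $T$ of at least $M/10$ points of height at least $\Lambda(0.9)$.
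The other has a subset $S$ of at least $M/2$ points with heights in $[0,\Lambda(0.8)]$.
Let $t\in T$ and let $X\subset S$ be nonempty and $t$-degenerate.
By inclusion-exclusion and \eqref{eq:identity}, the cells that contain $t$ and meet $X$ have measure at least $|X|h(t)-m^2\Lambda(0.8)\ge|X|h(t)/2$.
Lemma \ref{le:Envelope} then gives $|X|\le D^4$.
Assigning weight $D^{-4}$ to the pairs between $S$ and $T$ gives a weighting of value at least $D^{-5}$, and we are done.

Otherwise, there are $p<p'$ with $p'-p=\Omega(1/\log m)$ and $\Lambda(p')\le2\Lambda(p)$.
Set $\Lambda=\Lambda(p')$.
Let $U'\subset U$ and $V'\subset V$ consist of the points with heights in $[0,\Lambda]$.
Each has at least $0.79M$ elements.
Let $\mu$ and $\nu$ be the uniform probability measures on $U'$ and $V'$.
Either $\Lambda\le2$, or one of $U',V'$ has at least $(p'-p)M$ points of height at least $\Lambda/2$.
In both cases \eqref{eq:identity} gives
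\begin{equation}\label{eq:total}
\int\mu(Q)\nu(Q)\ge\Lambda/D.
\end{equation}
Counting pairs of distinct points, \eqref{eq:identity} also gives
\begin{equation}\label{eq:square}
\int_{|Q\cap U'|\ge2}\mu(Q)^2\le4\Lambda,\qquad\int_{|Q\cap V'|\ge2}\nu(Q)^2\le4\Lambda.
\end{equation}

\parag{Using the induction hypothesis.}
A cell $Q$ is \emph{$\theta$-small} if $\mu(Q),\nu(Q)\le\theta$.
Let $(\theta,\beta)$ be either $(\delta_0,D^{-2})$ or $(\delta,\gamma)$.
Suppose that the $\theta$-small cells contribute at least $\beta\Lambda$ to the integral \eqref{eq:total}.
By \eqref{eq:square}, the cells in which $\mu(Q)$ and $\nu(Q)$ differ by a factor larger than $16/\beta$ contribute at most $\beta\Lambda/2$.
Let $\cF$ consist of the other $\theta$-small cells that meet both $U'$ and $V'$.

For $Q\in\cF$, trim the larger of $U'\cap Q$ and $V'\cap Q$ to the size of the smaller, and apply the induction hypothesis.
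This gives a weighting $\omega^Q$ of $(U'\cap Q,V'\cap Q)$ of value $\Omega(\beta m^{-10\rho}(\theta M)^{-9\rho})$.
We choose it to depend only on these two sets, and extend it by zero.
Define
\[ \omega_i=\frac1{D^4\Lambda}\int_{\cF}\omega_i^Q\qquad(i=1,2).\]
For a $t$-degenerate $X$, the sum $\sum_{x\in X}\omega_1^Q(x,t)$ is at most one.
It vanishes unless $t\in V'\cap Q$ and $Q$ meets $X\cap U'$.
The symmetric statement holds for $\omega_2^Q$.
So Lemma \ref{le:Envelope} shows that $(\omega_1,\omega_2)$ is a weighting.
Its value is at least $\beta^2D^{-5}m^{-10\rho}(\theta M)^{-9\rho}$.
Since $\beta^2D^{-5}\ge\theta^{9\rho}$ for both choices of $(\theta,\beta)$, we are again done.

From now on, we may assume that
\begin{equation}\label{eq:tails}
\int_{\delta_0\text{-small}}\mu(Q)\nu(Q)\le\Lambda/D^2\qquad\text{and}\qquad\int_{\delta\text{-small}}\mu(Q)\nu(Q)\le\gamma\Lambda.
\end{equation}

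\subsection{Large cells}\label{ssec:Large}

Under \eqref{eq:tails}, even rather small subsets are distributed like $\nu$ at most places.
Let $U''$ be the set of $x\in U'$ for which the integral of $\nu(Q)$ over the $\delta$-small cells containing $x$ is at most $\gamma^{1/2}\Lambda$.
Markov's inequality gives $|U''|\ge|U'|/2$.
Write $\pi_X$ for the uniform measure on a set $X$.
We say that $\pi_X$ is \emph{admissible} if either $X\subset U''$ and $|X|\ge m^{3\rho}$, or $X\subset V'$ and $\nu(X)\ge\gamma^{1/2}$.

\begin{lemma}\label{le:Equi}
If $\pi$ is admissible and $\cF$ is a family of cells with $|\cF|\le m^{2\rho}\Lambda$, then
\[ \int_{\cF}|\pi(Q)-\nu(Q)|=O\left(\gamma^{1/4}\Lambda^{1/2}|\cF|^{1/2}\right).\]
\end{lemma}
\begin{proof}
Obtain $\cF'$ from $\cF$ by adding all cells that are not $\delta$-small.
By \eqref{eq:square}, $|\cF'|=O(m^{2\rho}\Lambda)$.
Let $X\subset U'$ and $T\subset V'$ have at least $m^{3\rho}$ points each, with average heights $h_X$ and $h_T$.
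Assume that the integral of $\pi_X(Q)\pi_T(Q)$ over the $\delta$-small cells is at most $\gamma^{1/2}\Lambda$.
By \eqref{eq:identity},
\[ \int_{\cF'}\pi_X(Q)^2\le2h_X+\frac{|\cF'|}{|X|},\qquad\int_{\cF'}\pi_X(Q)\pi_T(Q)\ge h_X+h_T-\gamma^{1/2}\Lambda.\]
The term $|\cF'|/|X|$ accounts for pairs of equal points.
The first inequality also holds for $T$.
When we expand the square the heights cancel, leaving $\int_{\cF'}(\pi_X(Q)-\pi_T(Q))^2=O(\gamma^{1/2}\Lambda)$.

For an admissible $X\subset U''$ we apply this to $(X,V')$.
For an admissible $T\subset V'$ we apply it to $(U',T)$ and to $(U',V')$.
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\parag{The depth of a place.}
Set
\[ \delta_1=\delta_0^2,\qquad L=\log m,\qquad\delta_2=\delta_1/L,\qquad\tau=\gamma^{1/20}.\]
Since $\rho$ is small, $\tau\le\delta_2^2$.
Let $e^{-\ell_v}$ be the least $d_v$-diameter of a subset of $V'$ of $\nu$-measure at least $\delta_1$, and set $\ell=\sum_v\lambda_v\ell_v$.
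The sphere can be covered by at most $1/\delta_1$ sets of diameter $O(\delta_0)$.
Thus every infinite place satisfies
\begin{equation}\label{eq:deep}
\ell_v\ge(\rho^3/2)\log m.
\end{equation}
We claim that
\begin{equation}\label{eq:ell}
\Lambda/D^2\le\ell\le m^\rho\Lambda.
\end{equation}
Averaging \eqref{eq:identity} over pairs in $V'$ gives $\delta_1^2\ell=O(\Lambda)$, which implies the upper bound.
A cell with $\nu(Q)<\delta_1$ is either $\delta_0$-small or satisfies $\mu(Q)\nu(Q)\le\delta_0\mu(Q)^2$ and $\mu(Q)>\delta_0$.
By \eqref{eq:square} and \eqref{eq:tails}, the cells with $\nu(Q)\ge\delta_1$ therefore contribute at least $\Lambda/(2D)$ to \eqref{eq:total}.
Their scales are at most $\ell_v$ for finite $v$ and at most $\ell_v+1$ for infinite $v$.
Since $\sum_Q\mu(Q)\nu(Q)\le1$ in each partition, they contribute at most $\ell+O(1)=O(\ell)$.
This proves the lower bound.

At a finite place, we may replace $|\cdot|_v$ by $|\cdot|_v^p$ and $\lambda_v$ by $\lambda_v/p$.
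This does not affect the cells, their measure, \eqref{eq:balance}, or $\lambda_v\ell_v$.
We may thus assume that \eqref{eq:deep} holds whenever $\ell_v>0$.
In particular, constant factors in the triangle inequality are negligible compared with $e^{0.001\ell_v}$.

From now on $v$ is a random place, chosen with probability $\lambda_v\ell_v/\ell$.
We write $B_v(y,a)=\{x:u_v(x,y)\ge a\ell_v\}$.
A probability measure $\pi$ is \emph{faithful at $v$} if
\[ \pi(B_v(y,a))\le1.01\,\nu(B_v(y,a-0.01))+\tau\]
for all $y\in K$ and $0.02\le a\le2$, and the same holds with $\pi$ and $\nu$ exchanged.

\begin{lemma}\label{le:Faithful}
An admissible measure $\pi$ is faithful at $v$ with probability at least $1-\tau^2$.
\end{lemma}
\begin{proof}
For each $v$ at which $\pi$ is not faithful, choose a violating pair $(y,a)$.
Take the cells that contain $y$ and have scales between $(a-0.008)\ell_v$ and $(a-0.002)\ell_v$.
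They have measure $0.006\lambda_v\ell_v$ and lie in $B_v(y,a-0.01)$.
Each point of $B_v(y,a)$ is in a $1-o(1)$ fraction of them.
So the average of $|\pi(Q)-\nu(Q)|$ over these cells is at least $\tau/2$.
Apply Lemma \ref{le:Equi} to the union of these families.
By \eqref{eq:ell}, the probability of failure is $O(\gamma^{1/4}D/\tau)\le\tau^2$.
\end{proof}

\parag{Choosing the translates.}
For each $v$, fix a subset of $V'$ that attains the minimum in the definition of $\ell_v$, and a point $y_v$ of that subset.
Call $v$ \emph{deep} if some subset of $V'$ of measure at least $\delta_2$ has diameter at most $e^{-1.3\ell_v}$.
In this case let $Y_v$ be such a subset.
Otherwise, let $Y_v$ be the minimizing subset.
By averaging, the set
\[ V_1=\{t\in V':\Pr\nolimits_v(t\in Y_v)\ge\delta_2/2\}\]
satisfies $\nu(V_1)\ge\delta_2/2$.
So $\pi_{V_1}$ is admissible.

A point is \emph{near} at $v$ if it is in $B_v(y_v,0.99)$, and \emph{far} if it is not in $B_v(y_v,0.1)$.
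By \eqref{eq:balance}, $\nu(B_v(y,0.09))\le0.5/0.79$ for every $y$.
Hence a measure $\pi$ that is faithful at $v$ satisfies
\begin{equation}\label{eq:nearfar}
\pi(B_v(y_v,0.99))\ge\delta_1/2\qquad\text{and}\qquad\pi(B_v(y,0.1))\le0.65\ \text{ for all }y\in K.
\end{equation}
Let $S_v$ be the set of near points if $u_v(y_v,\infty)\le\ell_v/2$, and the set of far points otherwise.
Applying \eqref{eq:nearfar} to $\pi_{V_1}$ and averaging again, we see that
\[ V_2=\{t\in V_1:\Pr\nolimits_v(t\in S_v)\ge\delta_1/8\}\]
satisfies $\nu(V_2)\ge\delta_1\delta_2/16$.

\subsection{Excluding degenerate sets}\label{ssec:Exclude}

Let $t\in V_2$ and let $X\subset U''$ satisfy $|X|\ge m^{6\rho}$.
We show that $X$ is not $t$-degenerate.
This completes the proof of Lemma \ref{le:Weighting}, since taking $\omega_1=m^{-6\rho}$ on $U''\times V_2$, and all other weights zero, then gives a weighting of value at least $m^{-7\rho}$.

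\parag{The multiplicative case.}
Assume that $X$ is multiplicatively $t$-degenerate.
Recall the vectors $\varphi_x$ from \eqref{eq:phi}, and let $\bar\varphi$ be their average over $X$.
With probability at least $\delta_1/10$, we have $t\in S_v$ and $\pi_X$ is faithful at $v$.
Consider such a place.

If $u_v(y_v,\infty)\le\ell_v/2$ then $t$ is near.
The triangle inequality gives $\varphi_x(v)\le(0.51-0.98)\ell_v$ for near $x$, and $\varphi_x(v)\ge-0.11\ell_v$ for far $x$.
Otherwise $t$ is far.
Then $\varphi_x(v)\ge(0.49-0.11)\ell_v$ for near $x$, and $\varphi_x(v)\le0.11\ell_v$ for far $x$.
In both cases the gap is at least $\ell_v/4$.
Using \eqref{eq:nearfar} and summing over these places, we get
\[ \EE_{x\in X}\|\varphi_x-\bar\varphi\|=\Omega(\delta_1^2\ell).\]

The span of the $\varphi_x$ has dimension at most $D+1$.
By taking an Auerbach basis of this span, we find a linear functional $f$ of norm one with $\EE_{x\in X}|f(\varphi_x-\bar\varphi)|=\Omega(\delta_1^2\ell/D)$.
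Split $X$ in two according to the sign of $f(\varphi_x-\bar\varphi)$.
Let $X'$ be the larger part, and let $\bar\varphi'$ be the average over $X'$.
Then $\|\bar\varphi'-\bar\varphi\|=\Omega(\delta_1^2\ell/D)$.

On the other hand, let $\cF$ consist of the cells that meet $X$ and contain $t$ or $\infty$.
Lemma \ref{le:Envelope} gives $|\cF|=O(D^3\Lambda)$.
By \eqref{eq:local}, Lemma \ref{le:Equi}, and \eqref{eq:ell},
\[ \|\bar\varphi'-\bar\varphi\|\le2\int_{\cF}|\pi_{X'}(Q)-\pi_X(Q)|=O(\gamma^{1/4}D^4\ell).\]
This is a contradiction, since $\gamma^{1/4}D^5=o(\delta_1^2)$.

\parag{The additive case.}
Assume that $Z=\{1/(x-t):x\in X\}$ is $(D,P)$-popular.
We choose a $Z$-graph that is hard to cut, and then use one place to cut it.

Set $\zeta=\rho/(2C)$, so that $(2P)^\zeta\le m^\rho$.
Among the $Z$-graphs with at most $2P$ vertices, take one that maximizes $e_0/n_0^{1+\zeta}$, where $e_0$ and $n_0$ are the numbers of edges and vertices.
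By Lemma \ref{le:Pop}(a), $e_0/n_0\ge|X|/(8D^2m^\rho)\ge m^{3\rho}$.
Every degree is at least $e_0/n_0$, since otherwise removing a vertex would increase the ratio.
We refer to the label $1/(x-t)$ simply as $x$.
The uniform measure on the labels at any vertex is then admissible.

Call a vertex faithful at $v$ if this measure is.
By Lemma \ref{le:Faithful} and Markov's inequality, with probability at least $1-2\tau$ the degrees of the unfaithful vertices sum to at most $\tau e_0$.
Since $t\in V_1$, we can fix such a place $v$ with $t\in Y_v$.
We choose parameters according to the following table.
\[
\begin{array}{l|cccccc}
 & a_1&a_2&a_3&p&q&r\\ \hline
v\text{ deep}&1.05&1.15&1.25&L^{-2}&2\delta_1&\delta_2/2\\
v\text{ not deep}&0.1&0.3&0.9&0.7&2\delta_2&\delta_1/2
\end{array}
\]
In both cases $r\ge pqL/4$ and $\tau=o(r)$.
A label is \emph{short} if it is not in $B_v(t,a_1)$, and \emph{long} if it is in $B_v(t,a_3)$.
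Recall the metric $E_v$ from \eqref{eq:Edef}.
The labels at a faithful vertex have three properties.
\begin{itemize}
\item[(i)] The fraction that are not short is at most $2\delta_1$ when $v$ is deep, since $B_v(t,1.04)$ has diameter less than $e^{-\ell_v}$.
Otherwise it is at most $0.65$, by \eqref{eq:nearfar}.
\item[(ii)] The fraction that are long is at least $r$, since $t\in Y_v$.
\item[(iii)] A set of long labels of $E_v$-diameter at most $2e^{a_2\ell_v}$ makes up a fraction of at most $q$.
When $v$ is deep, this follows from (i).
Otherwise, such a set has $d_v$-diameter at most $2e^{(0.3-1.8)\ell_v}$, so it lies in some $B_v(y,1.49)$.
Since $v$ is not deep, $\nu(B_v(y,1.48))<\delta_2$.
\end{itemize}

Fix a short label $x_0$.
Place each vertex $y$ of the first side at $y+1/(x_0-t)$, and each vertex $y'$ of the second side at $y'$.
We measure distances by $R_v\langle t\rangle_v^2|\cdot|_v$, so an edge with label $x$ has length $E_v(x,x_0)$.
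By \eqref{eq:Etri}, short edges have length at most $2e^{a_1\ell_v}$ and long edges have length at least $e^{a_3\ell_v}/2$.

Partition the vertices by balls of radius $e^{a_2\ell_v}$ if $v$ is finite, and by a randomly translated grid of squares with this side length if $v$ is infinite.
Each part has diameter at most $2e^{a_2\ell_v}$, so every long edge is cut.
A short edge is cut with probability $O(e^{-0.1\ell_v})=o(L^{-2})$.
By (i), we can fix a partition that cuts at most $pe_0$ edges.

Let $\Pi$ be a largest part, with $\sigma n_0$ vertices.
By the choice of the graph, a part with $\sigma'n_0$ vertices spans at most $(\sigma')^{1+\zeta}e_0$ edges.
Summing over the parts gives $1-p\le\sigma^\zeta$.
Hence $\sigma\ge0.3^{1/\zeta}$ and $1-\sigma\le p/\zeta$.
At most $pe_0+(1-\sigma)e_0\le2pe_0/\zeta$ edges are not inside $\Pi$.
So the degrees of the vertices outside $\Pi$ sum to at most $4pe_0/\zeta$.

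We now double count the long edges that have an endpoint in $\Pi$.
The degrees in $\Pi$ sum to at least $\sigma e_0$, so by (ii) there are at least $r(\sigma-\tau)e_0$ such edges.
Each has its other endpoint outside $\Pi$.
For a fixed outside vertex, the labels of its edges to $\Pi$ have $E_v$-diameter at most $2e^{a_2\ell_v}$.
By (iii),
\[ r(\sigma-\tau)\le4pq/\zeta+\tau=o(r).\]
This contradicts $\sigma\ge0.3^{1/\zeta}$, since $\zeta$ does not depend on $m$.
The proofs of Lemma \ref{le:Weighting} and Theorem \ref{th:Key} are complete.\qed

\section{Dual numbers}\label{sec:Dual}

In Section \ref{ssec:Imag} we use the additive half of Theorem \ref{th:Key} to study dilates, and prove Theorem \ref{th:Dilates}.
In Section \ref{ssec:Real} we use the multiplicative half to study the real parts.
In Section \ref{ssec:Finish} we combine the two to prove Theorems \ref{th:Dual} and \ref{th:Prod}.

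\subsection{The imaginary parts}\label{ssec:Imag}

\begin{lemma}\label{le:Dilates}
For all $0<\kappa<1$ and $j\ge1$ there is $C$ with the following property.
Let $n\ge2$, and let $W\subset\CC\setminus\{0\}$ be a finite set with no $(n^\kappa,n^C)$-popular subset of size larger than $J$.
Let $B\subset\CC$ have at most $n$ elements.
Let $w\in W$ and $b\in B$ be uniform and independent, and set
\[ \Psi=\log\min\{|B|,|W|/J\}-2\kappa\log n-2.\]
(a) If $N$ is independent of $(w,b)$ and $H(N)\le j\log n$, then $I(b;wb+N\mid w)\ge\Psi$.\\
(b) If $(w,b')$ is independent of $b$, and $b'$ takes at most $n$ values given $w$, then
\[ I\left(b+b'\,;\,b+b'-b'/w\ \middle|\ w\right)\ge\Psi-\kappa\log n.\]
\end{lemma}
\begin{proof}
(a) Apply Lemma \ref{le:Ambiguity} with $\xi=w$ and $Y=wb$.
We obtain a popular set $Z$ and a variable $\tilde Y=w\tilde b$ with $\tilde b\in B$.
With probability at least $1-\kappa$, the element $\tilde b$ is in the list
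\[ \{b\}\cup\{y\in B:w(b-y)\in Z\}.\]
For fixed $b\ne y$, the set of $w\in W$ with $w(b-y)\in Z$ is popular, so it has at most $J$ elements.
The expected size of the list is thus at most $1+|B|J/|W|$.
Therefore
\[ H(b\mid w,wb+N)\le H(\tilde b\mid w,b)+\kappa^2\log n\le\log(1+|B|J/|W|)+\log2+2\kappa\log n.\]
Subtracting this from $H(b\mid w)=\log|B|$ proves part (a).

(b) Write $\sigma=b+b'$ and $\sigma'=\sigma-b'/w$.
Apply Lemma \ref{le:Rates} with $(\xi,Y,N)=(w,b',b)$.
It gives $r=O_\kappa(1)$ such that, for $r$ independent copies of our variables, $T=\sum b'_i$ satisfies $H(T\mid\boldsymbol\sigma,\mathbf w)\le\kappa r\log n$.
Here bold letters denote $r$-tuples.
We have
\[ \sum w_i\sigma_i=\sum w_i\sigma'_i+T.\]
Given $\mathbf w$ and $T$, this sum is a function of $\boldsymbol\sigma$ and also a function of $\boldsymbol\sigma'$.
Hence
\begin{align*}
rI(\sigma;\sigma'\mid w)&\ge I(\boldsymbol\sigma;\boldsymbol\sigma'\mid\mathbf w,T)-H(T\mid\boldsymbol\sigma,\mathbf w)\\
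&\ge H\Big(\sum w_i\sigma_i\ \Big|\ \mathbf w,T\Big)-\kappa r\log n
\ge H\Big(\sum w_ib_i\ \Big|\ \mathbf w\Big)-\kappa r\log n.
\end{align*}
In the last step we conditioned on all of $\mathbf b'$.
The final entropy is the sum over $p\le r$ of
\[ I\Big(b_p\,;\,w_pb_p+\sum_{i<p}w_ib_i\ \Big|\ w_1,\ldots,w_p\Big).\]
For each value of $w_1,\ldots,w_{p-1}$, part (a) with $j=r$ bounds this term from below by $\Psi$, provided that $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Dilates}]
We may assume that $m$ is large and that $|B'|\le m$.
Apply Theorem \ref{th:Key} to two disjoint subsets of $A$ of size $\lfloor m/2\rfloor$.
Take $t$ with $G_t\ne\emptyset$ and set $W=\{1/(x-t):x\in G_t\}$.
We use Lemma \ref{le:Dilates}(a) with $n=m$, $J=m^\rho$, a sufficiently small $\kappa$, and $N$ uniform on $B$.
It gives
\[ H(wb+N\mid w)\ge\log|B|+\log\min\{|B'|,m\}-O(\rho\log m),\]
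where $b$ is uniform on $B'$.
The left side is at most the maximum of $\log|B+wB'|$ over $w\in W$.
Take $d=1/w$ for the maximizing $w$, and rescale $\rho$.
\end{proof}

\subsection{The real parts}\label{ssec:Real}

We need a single set of pairs that works for both the real and the imaginary parts.

\begin{lemma}\label{le:Graph}
Fix $\rho>0$ and $c\ge1$, and let $m$ be sufficiently large.
For any $A_1,A_2\subset\CC\setminus\{0\}$ of size $m$ there is $G\subset A_1\times A_2$ with $|G|\ge m^{2-\rho}$ such that a uniform $(a,a')\in G$ has the following properties.\\
(a) We always have $a+a'\ne0$, and $H(a+a')+H(a/a')\ge(3-2\rho)\log m$.\\
(b) Assign to every element of $A_1$, and to every element of $A_2$, a set of $\mu\le m^c$ complex numbers.
Given $(a,a')$, choose $b$ and $b'$ uniformly and independently from the sets assigned to $a$ and $a'$.
Then
\[ H(b+b'\mid a,a')+H(b/a-b'/a'\mid a,a')\ge2\log\mu+\log\min\{\mu,m\}-\rho\log m.\]
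\end{lemma}
\begin{proof}
We may assume that $\rho$ is small.
For $0\le i\le\lceil4/\rho\rceil$ we choose constants $\eta_i\le\rho^3/1000$ and $\kappa_i\le\eta_i/10$, in decreasing order of $i$.
We take $\kappa_i$ no larger than the constant of Theorem \ref{th:Key} for the parameter $\eta_i/2$, and $\eta_{i-1}$ sufficiently small in terms of $\kappa_i$.

The proof proceeds in stages.
At stage $i$ we have a subgroup $\Gamma_i\subset\CC^\times$ of rank at most $m^{\kappa_i/2}$ that contains all roots of its elements.
We also have a set $A^{(i)}\subset A_1$ of size at least $m^{1-\kappa_i}$ that meets at most $m^{1-i\rho/4}$ cosets of $\Gamma_i$.
At first, $A^{(0)}=A_1$ and $\Gamma_0$ is the group of roots of unity.
We write $\eta=\eta_i$, and denote by $[z]$ the class of $z$ in the $\QQ$-vector space $\CC^\times/\Gamma_i$.

Choose disjoint sets $U\subset A^{(i)}$ and $V\subset-A_2$ of size $\lfloor|A^{(i)}|/2\rfloor$.
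Apply Theorem \ref{th:Key} to them, with parameter $\eta/2$ and a sufficiently large $C$.
This gives $G\subset A^{(i)}\times A_2$ with $|G|\ge m^{2-\eta}$, on which $a+a'\neq0$.
In the notation of that theorem, $(x,t)$ is either $(a,-a')$ or $(-a',a)$.
Given $t$, the element $x$ is uniform on at least $m^{1-\eta}$ values, and degenerate sets of these values have at most $m^\eta$ elements.

\parag{Part (b) holds at every stage.}
By symmetry we may assume that $t=a$.
We condition on $a$ and set
\[ w=\frac{a'}{a+a'}=1+\frac t{x-t}.\]
This variable determines $a'$, and popularity is invariant under affine maps.
So Lemma \ref{le:Dilates}(b) applies with $n=m^c$, $\kappa=\kappa_i/(2c)$, and $J=m^\eta$.
Since $b+b'-b'/w=a(b/a-b'/a')$, we get
\[ I(b+b'\,;\,b/a-b'/a'\mid a,a')\ge\log\min\{\mu,m\}-\rho\log m.\]
The two variables together determine $(b,b')$, so their joint conditional entropy is $2\log\mu$.
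Part (b) follows.

\parag{The case where $a/a'$ nearly determines $[a]$.}
Assume that $H([a]\mid a/a')\le\rho\log m$.
The class $[a+a']$ is a function of $a+a'$, and also of the pair $(a/a',[a])$.
Given $t$, the values of $x$ with a prescribed class $[x-t]=[a+a']$ form a multiplicatively $t$-degenerate set.
Therefore
\[ I(a+a';a/a')\ge H([a+a'])-\rho\log m\ge(1-2\eta-\rho)\log m.\]
The sum and the quotient determine $(a,a')$, so their joint entropy is $\log|G|$.
This proves part (a), and we stop.

\parag{The remaining case.}
Assume that $H([a]\mid a/a')>\rho\log m$.
We construct the data for stage $i+1$.
This will complete the proof, because the present case cannot occur when $i\ge4/\rho$.

To use Lemma \ref{le:Ambiguity}, we first replace $a'$ by a variable that is independent of $a$.
Let $j=\lceil m^{2\eta}\rceil$, and let $a_1,\ldots,a_j$ be uniform in $A_2$, independent of each other and of $a$.
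Let $k$ be the first index with $(a,a_k)\in G$, or $k=1$ if there is none.
With probability at least $1-m^{-\eta/2}$, the element $a$ has at least $m^{1-3\eta/2}$ neighbors in $G$.
Thus the distribution of $(a,a_k)$ is within $o(1)$ of the uniform distribution on $G$ in total variation.
This changes entropies by $o(\log m)$.
Let $T$ consist of $k$ and of the $a_l$ with $l\neq k$.
Then
\[ I(a,a_k;T)\le\big(H(a)+\log m\big)+\big(\log j+(j-1)\log m\big)-\big(H(a)+j\log m\big)=\log j.\]
For $Y=[a]$ and $N=-\sum_l[a_l]$, we conclude that
\[ H(Y\mid Y+N)\ge H([a]\mid a/a_k,T)\ge(\rho-3\eta)\log m.\]

Apply Lemma \ref{le:Ambiguity} with $n=m$, a constant $\xi$, and $\kappa=\eta^{1/3}\le\rho/10$.
The parameter $C$ in that lemma is $m^{O(\kappa)}$.
By Lemma \ref{le:Pop}(b), the resulting set $Z$ spans a space of dimension $m^{O(\kappa)}$.
Let $\Gamma_{i+1}\subset\CC^\times$ be the preimage of this space.
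By the choice of $\eta_i$, its rank is at most $m^{\kappa_{i+1}/2}$.

Let $Y'$ be the class of $a$ modulo $\Gamma_{i+1}$.
The variable $\tilde Y$ of Lemma \ref{le:Ambiguity} is distributed like $Y$, and lies in the class $Y'$ with probability at least $1-\kappa$.
Hence
\[ (\rho-3\eta-\kappa^2)\log m\le H(\tilde Y\mid Y)\le\log2+\kappa\log m+H(Y\mid Y').\]
It follows that $H(Y')=H(Y)-H(Y\mid Y')\le(1-i\rho/4-\rho/2)\log m$.
Consider the values of $Y'$ that have probability at least $m^{(i+1)\rho/4-1}$.
There are at most $m^{1-(i+1)\rho/4}$ of them.
By Markov's inequality, their total probability is at least $\rho/4$.
Let $A^{(i+1)}$ be the part of $A^{(i)}$ in these cosets.
Every value of $a$ has probability at most $m^{\eta-1}$, so $|A^{(i+1)}|\ge(\rho/4)m^{1-\eta}\ge m^{1-\kappa_{i+1}}$.
\end{proof}

\subsection{Completing the proofs}\label{ssec:Finish}

Let $A$ be a set of $n$ invertible dual numbers with multiplicity $n^\alpha$.
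By dyadic pigeonholing, $A$ contains a subset
\[ \{a+\eps b\ :\ a\in A_0,\ b\in B_a\},\qquad|A_0|=m,\quad|B_a|=\mu\le n^\alpha,\quad m\mu=\Omega^*(n).\]
In particular, $m=\Omega^*(n^{1-\alpha})$.
It suffices to prove the bounds with $O(\rho)$ in place of $\rho$.
If $m<n^\rho$, they follow from $|A+A|,|AA|,|A/A|\ge n$.
We may thus assume that $m$ is large and that $\mu\le n\le m^{1/\rho}$.

\begin{proof}[Proof of Theorem \ref{th:Dual}]
Apply Lemma \ref{le:Graph} with $A_1=A_2=A_0$ and with the sets $B_a$.
The random elements $x=a+\eps b$ and $x'=a'+\eps b'$ of $A$ satisfy
\[ x+x'=(a+a')+\eps(b+b'),\qquad\frac x{x'}=\frac a{a'}\left(1+\eps\Big(\frac ba-\frac{b'}{a'}\Big)\right).\]
By the chain rule, and since conditioning does not increase entropy,
\begin{align*}
\log|A+A|&\ge H(a+a')+H(b+b'\mid a,a'),\\
\log|A/A|&\ge H(a/a')+H(b/a-b'/a'\mid a,a').
\end{align*}
Adding these and using both parts of Lemma \ref{le:Graph}, we obtain
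\[ |A+A|\,|A/A|\ge m^{-3\rho}(m\mu)^2\min\{m\mu,m^2\}=\Omega^*\left(n^{2-3\rho}\min\{n,n^{2-2\alpha}\}\right).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Prod}]
We have $xx'=aa'(1+\eps(b/a+b'/a'))$.
Apply Lemma \ref{le:Graph}(b) to $A_0$ and $-A_0$, assigning $B_{a'}$ to $-a'$.
As above, we obtain $G\subset A_0\times A_0$ with $|G|\ge m^{2-\rho}$ such that a uniform $(a,a')\in G$ satisfies
\begin{equation}\label{eq:prod}
|A+A|\,|AA|\ge m^{-\rho}\mu^2\min\{\mu,m\}\cdot e^{\Sigma},\qquad\text{where }\ \Sigma=H(a+a')+H(aa').
\end{equation}

(a) Let $p_1,p_2$ be the distributions of $a+a'$ and of $aa'$.
By Markov's inequality, $p_1(a+a')p_2(aa')\ge e^{-\Sigma-1}$ holds with probability $\Omega(1/\log m)$.
Dyadic pigeonholing on the two factors gives $G'\subset G$ with $|G'|=\Omega^*(|G|)$, whose set of sums $S_1$ and set of products $S_2$ satisfy $|S_1||S_2|=O(e^\Sigma)$.

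We now follow Elekes \cite{El}.
Any two pairs $(a,a'),(a,a'')\in G'$ give an incidence between the point $(a+a',aa'')\in S_1\times S_2$ and the line $y=a''(x-a')$.
This yields at least $|G'|^2/m$ incidences with $m^2$ lines.
The Szemer\'edi--Trotter theorem \cite{ST} states that $p$ points and $l$ lines in $\RR^2$ have $O(p^{2/3}l^{2/3}+p+l)$ incidences.
Hence $e^\Sigma\ge m^{5/2-O(\rho)}$.
Part (a) follows from \eqref{eq:prod}, since $m^{1/2}\min\{\mu,m\}=\Omega^*(\min\{n^{1/2},n^{3(1-\alpha)/2}\})$.

(b) By the divisor bound, each product $aa'$ has $n^{o(1)}$ representations.
So $H(aa')\ge\log|G|-o(\log m)$.
Also, $H(a+a')\ge H(a\mid a')\ge\log|G|-\log m$.
Thus $e^\Sigma\ge m^{3-3\rho}$, and we conclude as for Theorem \ref{th:Dual}.
\end{proof}

\section{Double numbers}\label{sec:Double}

In this section we prove Theorem \ref{th:Double}.
Both coordinates of $\RR\times\RR$ behave like real parts, so we apply Lemma \ref{le:Graph}(a) twice.
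For any two sets of $k$ nonzero numbers, that lemma provides a random pair $(y,y')$ in their Cartesian product with
\begin{equation}\label{eq:pair}
H(y+y')+H(y/y')\ge(3-2\rho)\log k-O_\rho(1).
\end{equation}
The constant term covers the small values of $k$.

\begin{proof}[Proof of Theorem \ref{th:Double}]
View $A$ as a subset of $(\RR\setminus\{0\})^2$.
By dyadic pigeonholing, it contains a set $\{(a,b):a\in A_0,\ b\in B_a\}$ with $|A_0|=m$, $|B_a|=\mu$, and $m\mu=\Omega^*(n)$.
Choose $(a,a')\in A_0\times A_0$ according to \eqref{eq:pair}.
Given this pair, choose $(b,b')\in B_a\times B_{a'}$ according to \eqref{eq:pair}.
Then
\begin{align*}
\log(|A+A|\,|A/A|)&\ge H(a+a')+H(a/a')+H(b+b'\mid a,a')+H(b/b'\mid a,a')\\
&\ge(3-2\rho)\log(m\mu)-O_\rho(1).
\end{align*}
Rescaling $\rho$ completes the proof.
\end{proof}

\end{document}
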